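\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Wf}{W^{\mathrm{far}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Pointwise Strong Scott Conjecture]{The Pointwise Strong Scott Conjecture\\ for Chandrasekhar Atoms,\\ with Optimal Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a neutral atom have nuclear charge $Z$ and kinetic energy $\sqrt{c^2p^2+c^4}-c^2$, where $Z/c\in(0,2/\pi]$ is fixed and may be critical. We show that the quotient of the ground state density and the relativistic hydrogenic density equals $1+O(Z^{-2/3}+Z^{1/3}|x|)$, uniformly in $x\neq0$. Both error terms are optimal: we compute the correction of order $Z^{-2/3}$ on the scale $Z^{-1}$, and we prove pointwise convergence to the Thomas--Fermi density for $Z^{-1}\ll|x|\lesssim Z^{-1/3}$. We also find the asymptotics of the hydrogenic density at infinity.
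\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some results on the density of large atoms}

Most electrons of a neutral atom with large nuclear charge $Z$ are found at distances of order $Z^{-1/3}$. On this scale Lieb and Simon \cite{LS} proved that the density is weakly approximated by the Thomas--Fermi density $\rho_Z^{\rm TF}(x)=Z^2\varrho(Z^{1/3}x)$. For one spin state, $\varrho$ is the positive function of integral one that solves
\begin{equation}\label{eq:tf}
\varrho=(6\pi^2)^{-1}\left(2|x|^{-1}-2\varrho*|x|^{-1}\right)^{3/2}.
\end{equation}
At distances of order $Z^{-1}$, Lieb \cite{Li} conjectured that the density approaches the sum of the squares of all hydrogenic bound states. This is the strong Scott conjecture. For non-relativistic atoms it was proved by Iantchenko, Lieb and Siedentop \cite{ILS}, in the weak sense and pointwise for spherical averages.

For the relativistic Chandrasekhar model with $\gamma=Z/c\le2/\pi$ fixed, the ground state energy is known to order $Z^2$ (Solovej, S\o rensen and Spitzer \cite{SSS}; Frank, Siedentop and Warzel \cite{FSW}), and the density on the Thomas--Fermi scale converges in the Coulomb norm (Merz and Siedentop \cite{MS1}). Frank, Merz, Siedentop and Simon \cite{FMSS} proved the strong Scott conjecture for this model. Their theorem requires $\gamma<2/\pi$ and gives convergence against radial test functions, without a rate. See \cite{FMS1} for a shorter proof, \cite{MS2} for the Furry picture and \cite{FMS2} for a review.

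Ivrii \cite{Iv1} has given remainder estimates for bounded test functions, not necessarily radial, supported within $Z^{-1/2-\delta}$ of a nucleus. They cover molecules and relativistic kinetic energy, and on the scale $Z^{-1}$ the error is roughly $Z^{-1/6}$. For non-relativistic systems he also gives pointwise upper bounds \cite{Iv2} and $L^p$ approximations by the Thomas--Fermi density \cite{Iv3}.

Most recently, Frank and Merz \cite{FM} found the sharp upper bound on the non-interacting limit density for all $\gamma\le 2/\pi$. They raised the question of extending the strong Scott conjecture to $\gamma=2/\pi$, and they conjectured the behavior of the limit density at infinity, a problem already posed in \cite{FMSS}.

Here we settle these two questions. Our main result is that the strong Scott conjecture holds pointwise, without angular averaging, uniformly from the nucleus out to distances $o(Z^{-1/3})$, and with an optimal remainder.

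\subsection{Definitions and main results}

As in \cite{FMSS} we take one spin state and $N=Z$ electrons. We fix $\gamma\in(0,2/\pi]$, put $c=Z/\gamma$, and let $C_Z$ be the Friedrichs extension of
$$
\sum_{j=1}^N\Big(\sqrt{-c^2\Delta_j+c^4}-c^2-\frac Z{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
\qquad\text{in }\bigwedge\nolimits^NL^2(\R^3).
$$
Ground states exist; see Lewis, Siedentop and Vugalter \cite{LSV} and Appendix \ref{app}. Let $d$ be any ground state, pure or mixed, with one-particle density matrix $d^{(1)}$ and density $\rho_d$. The rescaled quantities are
$$
\Gamma(x,y):=c^{-3}d^{(1)}(x/c,y/c),\qquad \rho(x):=\Gamma(x,x)=c^{-3}\rho_d(x/c).
$$
We shall see that they are continuous for $x,y\ne0$. The hydrogen operator, its negative spectral projection and the hydrogenic density are
$$
h:=T-V,\qquad P:=\one(h<0),\qquad \rho^H(x):=P(x,x),
$$
where $T:=\sqrt{p^2+1}-1$, $p:=-i\nabla$ and $V(x):=\gamma/|x|$. We write $\jb x=(1+|x|^2)^{1/2}$.

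\begin{Thm}[Pointwise convergence]\label{main}
Let $\gamma\in(0,2/\pi]$. There is a constant $C_\gamma$ such that for all $Z\in\N$, all ground states $d$ and all $x\neq0$,
\begin{equation}\label{eq:main}
\left|\frac{c^{-3}\rho_d(x/c)}{\rho^H(x)}-1\right|\le C_\gamma\min\left\{1,\;Z^{-2/3}\jb x\right\}.
\end{equation}
Moreover, for all $x,y\neq 0$,
\begin{equation}\label{eq:kernel}
|\Gamma(x,y)-P(x,y)|\le C_\gamma Z^{-2/3}\left(\jb x+\jb y\right)\sqrt{\rho^H(x)\rho^H(y)}\,.
\end{equation}
\end{Thm}

By dominated convergence, $\int U\rho\to\int U\rho^H$ for \emph{every} measurable $U$ on $\R^3$ with $\int|U|\rho^H<\infty$. This extends \cite[Theorem 2]{FMSS} to the largest possible class of test functions and to the critical coupling. Integrating \eqref{eq:kernel} against spherical harmonics gives locally uniform convergence in each angular momentum channel. Unlike \cite{FMSS}, we need exact ground states; closeness in energy cannot control pointwise values.

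The next two theorems show that \eqref{eq:main} is sharp.

\begin{Thm}[The first correction]\label{second}
Let $\gamma\in(0,2/\pi]$. The limit
$$
\nu^H(x):=\lim_{\eta\downarrow0}\eta^{-1}\one(-\eta\le h<0)(x,x)
$$
exists for every $x\ne0$ and is positive on a set of positive measure. For every $x\neq0$ and every choice of ground states, as $Z\to\infty$,
$$
c^{-3}\rho_d(x/c)=\rho^H(x)-Z^{-2/3}\,\gamma^2\,\nu^H(x)\int_{\R^3}\frac{\varrho(y)}{|y|}\td y+o(Z^{-2/3}).
$$
\end{Thm}

A correction of this form was predicted by Englert and Schwinger \cite{ES} for the non-relativistic density at the nucleus.

\begin{Thm}[Pointwise Thomas--Fermi limit]\label{tfpoint}
Let $\gamma\in(0,2/\pi]$. If $Z|x_Z|\to\infty$ and $Z^{1/3}|x_Z|$ stays bounded, then $\rho_d(x_Z)/\rho_Z^{\rm TF}(x_Z)\to1$ for every choice of ground states.
\end{Thm}

Our last theorem concerns $\rho^H$ itself. Let $\sigma\in(0,1]$ solve $(1-\sigma)\tan(\pi\sigma/2)=\gamma$, with $\sigma=1$ for $\gamma=2/\pi$, and set
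$$
\omega(x):=\max\{1,|x|^{-\sigma}\},\qquad \Omega(x):=\omega(x)\jb x^{-3/4}.
$$

\begin{Thm}[The hydrogenic density]\label{hydro}
Let $\gamma\in(0,2/\pi]$. Then
$$
\lim_{|x|\to\infty}|x|^{3/2}\rho^H(x)=\frac{\sqrt2}{3\pi^2}\,\gamma^{3/2},
$$
and $\rho^H/\Omega^2$ is bounded above and below by positive constants.
\end{Thm}

The upper bound is the theorem of Frank and Merz \cite{FM}, and the lower bound near the origin follows from Jakubowski, Kaleta and Szczypkowski \cite{JKS}. The new part is the limit. It agrees with the non-relativistic value of Heilmann and Lieb \cite{HL}.

By Theorem \ref{second}, the factor $Z^{-2/3}$ in \eqref{eq:main} cannot be replaced by $o(Z^{-2/3})$, even for fixed $x$. By Theorems \ref{tfpoint} and \ref{hydro}, at $x=cZ^{-1/3}a$ with $a\neq0$ the quotient in \eqref{eq:main} tends to $(1-|a|(\varrho*|\cdot|^{-1})(a))^{3/2}$. This is less than one, by an amount comparable to $|a|=\gamma Z^{-2/3}|x|$ when $a$ is small. Hence the linear growth in $|x|$ is attained as well.

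\subsection{Strategy of the proof}\label{sec:strategy}

The proofs in \cite{ILS,FMSS,Iv1} perturb the Hamiltonian by a test potential and rely on energy estimates of Scott precision. We use the Schr\"odinger equation instead. It implies that an orbital of energy $\eta\gg Z^{-2/3}$ is nearly empty and that one of energy $-\eta$ is nearly full. It then remains to count the orbitals near zero energy, pointwise in $x$. No asymptotic formula for the energy enters the proof of Theorem \ref{main}.

Put $\alpha:=\gamma/Z$, $\eps:=Z^{-2/3}$, $w(y):=\alpha/|y|$ and
$$
H_n:=\sum_{j=1}^nh_j+\sum_{i<j}w(x_i-x_j).
$$
Let $E_n$ be the bottom of the spectrum of $H_n$ in $\bigwedge^nL^2(\R^3)$, and $E:=E_N$. By scaling, $C_Z$ is unitarily equivalent to $c^2H_N$. By convexity it suffices to prove our theorems for pure states, so let $H_N\psi=E\psi$ with $\|\psi\|=1$. Define
$$
\Psi(y):=\sqrt N\,\overline{\psi(y,\cdot)},\qquad Af:=\int f(y)\Psi(y)\td y=\overline{a(f)\psi},\qquad Bf:=a^*(f)\psi,
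$$
where $a,a^*$ are the fermionic annihilation and creation operators. Then
$$
\Gamma(x,y)=(\Psi(x),\Psi(y)),\qquad A^*A=\Gamma,\qquad B^*B=1-\Gamma.
$$

For $x\ne0$ the heat kernel $e^{-th}\delta_x:=e^{-th}(\cdot,x)$ is in $L^2$. This defines $\phi(h)\delta_x$ for bounded $\phi$ whose support is bounded above. The local density of states is the measure
$$
\mu_x(I):=\|\one_I(h)\delta_x\|^2=\sup\{|u(x)|^2:\ u\in\ran\one_I(h),\ \|u\|\le1\}.
$$
We write $Q_\eta:=\one(|h|\le\eta)$ and $\|f\|_*:=\sup_{\eta>0}\eta^{-1/2}\|Q_\eta f\|$. Constants $C$, and those implicit in $\lesssim$, depend only on $\gamma$ unless we say otherwise.

Theorem \ref{main} rests on four propositions.

\begin{Prop}\label{apriori}
We have $\rho\lesssim\Omega^2$.
\end{Prop}

\begin{Prop}\label{dos}
For $x\ne0$ and $0<\eta\le1$,
$$\mu_x([-\eta,\eta])\lesssim\eta\,(\jb x^{-1}+\eta)^{1/2}\,\omega(x)^2.$$
\end{Prop}

\begin{Prop}\label{uv}
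The function $\Psi$ is continuous on $\R^3\setminus\{0\}$. For $\jb x^{-1}\le\eta\le1$,
$$\|\Psi(x)-A\one(h\le\eta)\delta_x\|\lesssim\eps\,\eta^{-1/4}\,\omega(x).$$
\end{Prop}

\begin{Prop}\label{ir}
If $f,g\in\ran\one(h\le1)$, then $|(f,(\Gamma-P)g)|\lesssim\eps\|f\|_*\|g\|_*$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_x:=\one(h\le\jb x^{-1})\delta_x$. Theorem \ref{hydro} and Proposition \ref{dos} give $\|f_x\|\lesssim\Omega(x)$. Using this for $\eta>\jb x^{-1}$ and Proposition \ref{dos} for smaller $\eta$, we find $\|f_x\|_*\lesssim\jb x^{1/2}\Omega(x)$. Since $(f_x,Pf_y)=P(x,y)$, Proposition \ref{ir} yields
$$
|(Af_x,Af_y)-P(x,y)|\lesssim\eps\jb x^{1/2}\jb y^{1/2}\Omega(x)\Omega(y).
$$
By Proposition \ref{uv}, $\|\Psi(x)-Af_x\|\lesssim\eps\jb x\Omega(x)$. By Proposition \ref{apriori} and $\|A\|\le1$, we have $\|\Psi(x)\|+\|Af_x\|\lesssim\Omega(x)$. Hence
$$
|\Gamma(x,y)-(Af_x,Af_y)|\lesssim\eps(\jb x+\jb y)\Omega(x)\Omega(y).
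$$
As $\Omega^2\lesssim\rho^H$, this proves \eqref{eq:kernel}. Its diagonal case and Proposition \ref{apriori} give \eqref{eq:main}.
\end{proof}

Section \ref{s:apriori} proves Proposition \ref{apriori}, and Section \ref{s:red} proves Propositions \ref{uv} and \ref{ir}. Section~\ref{s:hydro}, which is independent of these two, treats the operator $h$ and proves Proposition~\ref{dos} and Theorem \ref{hydro}. Theorems \ref{second} and \ref{tfpoint} are proved in Section \ref{s:screen}. Appendix \ref{app} states the known tools used throughout. It also defines the norm $\|\cdot\|_\omega$ and the localization error $\cI$, and is best read first.

\section{A priori bounds}\label{s:apriori}

We write $\E F:=\int F|\psi|^2$. Let $\rho_k$ be the $k$-particle density of $\psi$, with total mass $N(N-1)\cdots(N-k+1)$. On functions antisymmetric in the last $n-k$ variables, dropping repulsion terms gives
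\begin{equation}\label{eq:drop}
H_n\ge h_1+\dots+h_k+E_{n-k}.
\end{equation}
We also use $E_n\le E_{n-1}\le0$; see Appendix \ref{app}.

\subsection{Reduced densities}

\begin{Lem}\label{rhok}
Let $\chi(y):=\jb y^{-2}$ and $\tilde\rho_k:=\rho_k*(\chi^2)^{\otimes k}$. For $k\le3$,
$$
\tilde\rho_k\lesssim1\qquad\text{and}\qquad\rho_k\lesssim(\omega^2)^{\otimes k}\,\tilde\rho_k\quad\text{a.e.}
$$
\end{Lem}

\begin{proof}
Fix $y_1,\dots,y_k$, and let $\chi_j:=\chi(\cdot-y_j)$ and $F:=\prod_{j\le k}\chi_j(x_j)$. Then $\cI(F)\lesssim F^2$, so \eqref{eq:ims} and \eqref{eq:drop} give $\sum_{j\le k}(h_j+1)[F\psi]\lesssim\|F\psi\|^2$. Recall that $h+1\ge0$. For $\Pi:=\one(h\le M)$ with a large constant $M$ we conclude that $\|F\psi\|^2\le2\|\Pi^{\otimes k}F\psi\|^2$.

Now expand each operator $\chi_j\Pi\chi_j$ in eigenvectors and use $\|a(e_k)\cdots a(e_1)\psi\|\le1$ for unit vectors $e_j$. This gives
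$$
\tilde\rho_k(y_1,\dots,y_k)\le2\prod_j\Tr\chi_j\Pi\chi_j\lesssim\prod_j\int\chi_j^2\omega^2\lesssim1,
$$
where we used \eqref{eq:heat}.

For the second bound we use a form of the Hoffmann-Ostenhof inequality \cite{HO},
\begin{equation}\label{eq:ho}
\sqrt{\rho_k}\le(e^{-th})^{\otimes k}\sqrt{\rho_k}\,.
\end{equation}
To prove it, regard $\psi=e^{-t(H_N-E)}\psi$ as a function of $x_1,\dots,x_k$ with values in $\bigwedge^{N-k}L^2$. The operator $H_N-E$ is the sum of $h_1+\dots+h_k$, of $H_{N-k}-E\ge0$, and of non-negative repulsion terms. The last two generate contractions on each fiber, and $e^{-th}$ has a non-negative kernel. The Trotter--Kato formula therefore bounds the fiber norm of $e^{-t(H_N-E)}\Phi$ by $(e^{-th})^{\otimes k}$ applied to the fiber norm of $\Phi$. (One first truncates $V$, which only raises $H_{N-k}$, and then uses monotone convergence of forms.) This is \eqref{eq:ho}. Take $t=1$, insert $e^{-h}(x,y)\lesssim\omega(x)\omega(y)\chi(x-y)^2$, and apply the Schwarz inequality.
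\end{proof}

\subsection{Proof of Proposition \ref{apriori}}

By Lemma \ref{rhok} we have $\rho\lesssim\omega^2$, so we may assume $r:=|x|\ge16$. Let $\tau:=1/r$ and
$$
\theta_0(y):=e^{-\sqrt\tau|y-x|/2},\qquad\theta:=(\theta_0-e^{-\sqrt r/4})_+,\qquad n:=\int\theta^2\rho.
$$
On the support of $\theta$ we have $|y-x|\le r/2$, hence $V\lesssim\tau$. Also $\cI(\theta)\le\cI(\theta_0)\lesssim\tau\theta_0^2$ and
$$
\int\theta_0^2\rho\le4n+Ce^{-\sqrt r/4}\int\theta_0\omega^2\le 4n+C.
$$
Thus \eqref{eq:ims} and \eqref{eq:drop} give $\Tr T\theta\Gamma\theta\lesssim\tau(n+1)$. Since $0\le\Gamma\le1$, for every $M\geq1$
$$
n\le\Tr\theta\one(T\le M\tau)\theta+CM^{-1}(n+1)\le C_M+CM^{-1}(n+1).
$$
Choosing $M$ large, we obtain $\int\theta_0^2\rho\lesssim1$.

Next, differentiating \eqref{eq:ho} at $t=0$ gives $(hg,\sqrt\rho)\le0$ for $0\le g\in H^1$. Taking $g=(T+\tau)^{-1}g_0$ with $g_0\ge0$, we get
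$$
\sqrt\rho\le(T+\tau)^{-1}\big((V+\tau)\sqrt\rho\big).
$$
We use the identity
$$
(T+\tau)^{-1}=\frac{2(1-\tau)}{p^2+\tau(2-\tau)}+\frac1{T+2-\tau}\,.
$$
It bounds the kernel by $\theta_0(y)^2/|x-y|+G(x-y)$. Here $G$ is the kernel of $(p^2+1)^{-1/2}$, which is integrable and $O(e^{-|z|/2})$ at infinity. The region $|y|<r/2$ contributes $O(r^2e^{-\sqrt r/2})$ to $\sqrt{\rho(x)}$. The rest contributes at most a constant times
$$
\tau\left\|\frac{\theta_0}{|x-\cdot|}\right\|\Big(\int\theta_0^2\rho\Big)^{1/2}+\tau\lesssim\tau^{3/4}.
$$
This proves the bound almost everywhere, hence everywhere once continuity is known.\qed

\subsection{The potential of the electrons}

Let $U_y:=\sum_j\jb{x_j-y}^{-1}$, and let $\lambda_Z:=E_N-E_{N+1}\ge0$ be the electron affinity.

\begin{Lem}\label{moments}
Uniformly in $y$, we have $\sum_{j=1}^nh_j-U_y\ge-Cn^{1/3}$ in $\bigwedge^nL^2$. Moreover, $\lambda_Z\lesssim\eps$ and $\E\,U_y^5\lesssim Z^{5/3}$.
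\end{Lem}

\begin{proof}
Let $u:=\jb{\cdot-y}^{-1}$. Take a smooth partition $\theta_1^2+\theta_2^2=1$ with $\theta_1$ compactly supported and $\theta_2=0$ on the unit ball. By \eqref{eq:ims},
$$
h-u\ge\theta_1(h-C)\theta_1+\theta_2(T-u_1)\theta_2,\qquad u_1:=u+C\jb\cdot^{-1}.
$$
We count the eigenvalues below $-\eta$, $0<\eta\leq 1$. The first term contributes a bounded number, because the form domain of $h$ embeds compactly into $L^2_{\rm loc}$. By Daubechies' bound \cite{Da}, the second contributes at most
$$
C\int\big((u_1-\eta)_+^{3/2}+(u_1-\eta)_+^3\big)\lesssim\eta^{-3/2}.
$$
So the $j$-th min-max value of $h-u$ is at least $-Cj^{-2/3}$, which proves the first claim.

For antisymmetric normalized $\Phi$, \eqref{eq:drop} now gives $H_{N+1}[\Phi]\ge E_N-C(N+1)^{-2/3}$. Hence $\lambda_Z\lesssim\eps$.

Finally, $U_y\le H_N-E+CZ^{1/3}$. We evaluate this on $U_y^2\psi$. Since $\cI(u)\lesssim u$, we have $\cI(U_y^2)\lesssim U_y(U_y+1)^2$, and \eqref{eq:ims} yields
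$$
\E\,U_y^5\lesssim Z^{1/3}\,\E\,U_y^4+\E\,U_y(U_y+1)^2.
$$
H\"older's inequality finishes the proof.
\end{proof}

Let $W(y):=\sum_jw(y-x_j)$, a multiplication operator for any number of particles. We split $w=w^r+w^s$ with $w^s:=w\one_{\{|y|<Z^{-4}\}}$, and also put $w^{\rm far}:=w\one_{\{|y|>1\}}$. These kernels define $W^r$, $W^s$ and $\Wf$. Since $\Wf(y)\lesssim\alpha U_y$,
\begin{equation}\label{eq:far}
\E\,\Wf(y)^4\lesssim\eps^4.
\end{equation}

\begin{Lem}\label{pot}
For almost every $y$,
\begin{equation}\label{eq:WPsi}
\|W(y)\Psi(y)\|\lesssim\eps\,\omega(y)(1+|y|^{-1/2}).
\end{equation}
Moreover,
\begin{equation}\label{eq:near}
\int|f(y)|^2\Big(\rho*(w^r)^2(y)+\E\,(W^r(y)-\Wf(y))^2\Big)\td y\lesssim\eps^2Z^{-1/2}\|f\|_\omega^2.
\end{equation}
\end{Lem}

\begin{proof}
Since $\sigma\le1$,
$$
\int_{|z-y|<1}\frac{\omega(z)^2}{|y-z|}\td z\lesssim1+|y|^{-1/4},\qquad
\int_{|z-y|<1}\frac{\omega(z)^2}{|y-z|^2}\td z\lesssim1+|y|^{-1}.
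$$
Expanding the square in terms of $\rho_2$ and $\rho_3$ and using Lemma \ref{rhok}, we get
$$\|(W-\Wf)(y)\Psi(y)\|^2\lesssim\alpha^2\omega(y)^2(1+|y|^{-1}).$$
For the far part let $u:=\jb{\cdot-y}^{-1}$ and $\mathcal N:=\sum_j\chi(x_j-y)^2$. Then $\chi^2*(\omega^2u)\lesssim u$, and $\E\,\mathcal N^2\lesssim1$ by Lemma \ref{rhok}. By Lemmas \ref{rhok} and \ref{moments},
\begin{align*}
\|U_y\Psi(y)\|^2&=\int u(z)^2\rho_2(y,z)\td z+\iint u(z)u(z')\rho_3(y,z,z')\td z\td z'\\
&\lesssim\omega(y)^2\,\E\,\mathcal N(U_y+U_y^2)\lesssim Z^{2/3}\omega(y)^2.
\end{align*}
This proves \eqref{eq:WPsi}.

Proposition \ref{apriori} gives $\rho\lesssim|z|^{-2}+|z|^{-3/2}$, so $\rho*(w^r)^2\lesssim\alpha^2(1+(|y|+Z^{-4})^{-1})$. By Lemma \ref{rhok}, the second term in \eqref{eq:near} is at most $\rho*(w^r)^2+C\alpha^2(1+|y|^{-1/2})$. Thus the left side of \eqref{eq:near} is $\lesssim\alpha^2\log(2Z)\|f\|_\omega^2$, which is better than claimed.
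\end{proof}

\section{Reduction to a one-particle problem}\label{s:red}

\subsection{Equations of motion}

The operators $K_-:=H_{N-1}-E$ and $K_+:=H_{N+1}-E_{N+1}$ are non-negative on the antisymmetric spaces. For $f\in\dom h$ with $\|f\|_\omega<\infty$ we have, in the weak sense,
\begin{equation}\label{eq:eom}
K_-Af+Ahf=-R_-f,\qquad K_+Bf-B(h+\lambda_Z)f=R_+f,
\end{equation}
where
$$
R_-f:=\int f(y)W(y)\Psi(y)\td y,\qquad R_+f:=\int f(y)\,a_y^*W(y)\psi\td y.
$$
The first identity is the equation for $\overline\psi$ tested with $\overline f\otimes\Phi$. The second is $(H_{N+1}-E)(f\otimes\psi)$ tested with $\Phi$. In both cases $\Phi\in C_c^\infty$ is antisymmetric. The tensor products lie in the respective form domains, because $\rho*w\lesssim1+|y|^{-1/4}$ is form bounded with respect to $h$. The next lemma extends both identities to all $\Phi$ in the form domains.

We write $R_\pm=R^r_\pm+R^s_\pm$ according to $w=w^r+w^s$.

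\begin{Lem}\label{Rbound}
For $v\in\R$,
\begin{multline}\label{eq:Rbound}
\|(R^r_--vA)f\|+\|(R_+^r-vB)f\|\\
\lesssim\Big(\int|f(y)|^2\,\E\,(\Wf(y)-v)^2\td y\Big)^{1/2}+\eps Z^{-1/4}\|f\|_\omega.
\end{multline}
The singular parts satisfy
\begin{equation}\label{eq:Rs}
\|R_-^sf\|\lesssim\eps Z^{-1/4}\|f\|_\omega,\qquad\|(K_++1)^{-1/2}R_+^sf\|\lesssim\eps Z^{-1/6}\|f\|_\omega.
\end{equation}
Finally, if $X$ is the operator with kernel $w^r(y-z)\Gamma(y,z)$, then
\begin{equation}\label{eq:hf}
A^*R_-^r+B^*R_+^r=\rho*w^r-X,\qquad\|Xf\|\lesssim\eps Z^{-1/4}\|f\|_\omega.
\end{equation}
\end{Lem}

\begin{proof}
Put $Y(y):=W^r(y)-v$ and $b:=\int\overline{f(y)}Y(y)a_y\td y$. Since $w^r$ is bounded, $b$ is bounded at fixed particle number. The two norms in \eqref{eq:Rbound} are $\|b\psi\|$ and $\|b^*\psi\|$. The anticommutation relations and $[Y(y),a_z^*]=w^r(y-z)a_z^*$ give
\begin{align*}
\{Y(y)a_y,a_z^*Y(z)\}&=\delta(y-z)Y(y)^2+w^r(y-z)^2a_z^*a_y\\
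&\quad-w^r(y-z)\big(Y(y)a_z^*a_y+a_z^*a_yY(z)\big).
\end{align*}
Hence
\begin{align*}
\|b\psi\|^2+\|b^*\psi\|^2&=\int|f(y)|^2\|Y(y)\psi\|^2\td y+\iint\overline{f(y)}f(z)w^r(y-z)^2\Gamma(y,z)\td y\td z\\
&\quad-2\re\int\overline{f(y)}\,\big(Y(y)\psi,\,a^*(w^r(y-\cdot)f)\,a_y\psi\big)\td y.
\end{align*}
We have $\|a^*(g)\|\le\|g\|$, $\|a_y\psi\|^2=\rho(y)$ and $|\Gamma(y,z)|^2\le\rho(y)\rho(z)$. By the Schwarz inequality the right side is at most $2\int|f|^2(\E\,Y^2+\rho*(w^r)^2)$. Now \eqref{eq:near} gives \eqref{eq:Rbound}.

The identity in \eqref{eq:hf} is the expectation of
$$\{a_y,a_z^*W^r(z)\}=\delta(y-z)W^r(y)-w^r(y-z)a_z^*a_y.$$
Since $(Xf)(y)=(\Psi(y),A(w^r(y-\cdot)f))$, we have $\|Xf\|^2\le\int|f|^2\,\rho*(w^r)^2$, and \eqref{eq:near} applies again.

For \eqref{eq:Rs} note that $w^s\le\alpha Z^{-1}|y|^{-5/4}\one_{\{|y|<1\}}$. By the triangle inequality and Lemma \ref{rhok},
$$
\|R_-^sf\|\lesssim\sqrt N\,\big\|\omega\cdot\big(w^s*(\omega|f|)\big)\big\|\lesssim\alpha Z^{-1/2}\|f\|_\omega.
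$$
In the last step we used $\omega|f|\le|f|+\|f\|_\omega|y|^{-2}\one_{\{|y|<1\}}$. For antisymmetric $\Phi$, the Schwarz inequality gives
$$
|(\Phi,R_+^sf)|^2\le2\Big(\Phi,\sum_{i<j}w(x_i-x_j)\Phi\Big)\int|f|^2\,\rho*w^s.
$$
By Lemma \ref{moments} the repulsion is at most $K_++CZ^{1/3}$. Also $\rho*w^s\lesssim Z^{-2}(1+|y|^{-1/4})$. This proves the second bound in \eqref{eq:Rs}.
\end{proof}

By \eqref{eq:far}, the case $v=0$ gives $\|R_-f\|+\|R_+^rf\|\lesssim\eps\|f\|_\omega$.

We now apply Duhamel's formula \eqref{eq:duhamel} to \eqref{eq:eom}, with $h$ shifted by $v\geq 0$. If $f\in\ran e^{-th}$ for some $t>0$ and the spectral support of $f$ lies in $(-v,\infty)$, then
\begin{equation}\label{eq:A}
\|Af\|\le\int_0^\infty\|(R_--vA)e^{-s(h+v)}f\|\td s.
\end{equation}
If the spectral support lies in $(-\infty,-v-\lambda_Z)$ and $f_s:=e^{s(h+v+\lambda_Z)}f$, then
\begin{equation}\label{eq:B}
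\|Bf\|\lesssim\int_0^\infty\Big(\|(R_+^r-vB)f_s\|+\eps Z^{-1/6}(1+s^{-1/2})\|f_s\|\Big)\td s.
\end{equation}
Here we used $\|(K_++1)^{1/2}e^{-sK_+}\|\lesssim1+s^{-1/2}$. Take $v=0$ and use \eqref{eq:smooth}. For $0<\eta\le1$ we obtain
\begin{equation}\label{eq:sin}
\|A\one(h\ge\eta)e^{-h/2}\|\lesssim\eps/\eta,\qquad\|B\one(h\le-\eta)\|\lesssim\eps/\eta.
\end{equation}
The second bound follows from \eqref{eq:B} if $\eta\ge2\lambda_Z$. It is trivial otherwise, since $\lambda_Z\lesssim\eps$.

\subsection{Proof of Proposition \ref{uv}}

For $g\in C_c^\infty$ and $0<t\le1$, formulas \eqref{eq:duhamel}, \eqref{eq:WPsi} and \eqref{eq:smooth} give
$$
\|Ag-e^{-tK_-}Ae^{-th}g\|\le\int_0^t\!\!\int(e^{-sh}|g|)(y)\,\|W(y)\Psi(y)\|\td y\td s\lesssim\eps t^{1/2}\int|g|\omega.
$$
Hence, for almost every $x$,
\begin{equation}\label{eq:shorttime}
\|\Psi(x)-e^{-tK_-}Ae^{-th}\delta_x\|\lesssim\eps t^{1/2}\omega(x).
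\end{equation}
The map $x\mapsto e^{-th}\delta_x\in L^2$ is continuous away from the origin. Letting $t\to0$ shows that $\Psi$ has a continuous representative there, for which \eqref{eq:shorttime} holds everywhere.

Now take $t=1$ and $f:=\one(h\le\eta)\delta_x$. By \eqref{eq:duhamel},
$$\|e^{-K_-}Ae^{-h}f-Af\|\lesssim\eps\|f\|\lesssim\eps\omega(x).$$
It remains to bound $A\one(h>\eta)e^{-h}\delta_x$. By \eqref{eq:sin}, the part with $h>1$ is $O(\eps\omega(x))$. By \eqref{eq:sin} and Proposition \ref{dos}, the part with $\eta'<h\le\min\{2\eta',1\}$, where $\eta'\ge\eta$, is $O(\eps\eta'^{-1}\eta'^{3/4}\omega(x))$. Summing over $\eta'=2^j\eta$ completes the proof.\qed

\subsection{Proof of Proposition \ref{ir}}

Let $I_0:=[0,2\eps)$ and $I_k:=[2^k\eps,2^{k+1}\eps)$ for $k\ge1$. Define
$$
P_k^+:=\one_{I_k}(|h|)\one(0\le h\le1),\qquad P_k^-:=\one_{I_k}(|h|)P.
$$
Only $O(\log 2Z)$ of these projections are non-zero, and $\|P_k^\pm f\|\lesssim(2^k\eps)^{1/2}\|f\|_*$. It therefore suffices to prove, for all four choices of signs,
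\begin{equation}\label{eq:block}
\|P_k^\pm(\Gamma-P)P_l^\pm\|\lesssim2^{-(k+l)/2}\big(2^{-\max\{k,l\}/2}+Z^{-1/4}\big).
\end{equation}
By \eqref{eq:sin}, $\|AP_k^+\|+\|BP_k^-\|\lesssim2^{-k}$. Since $\Gamma=A^*A=1-B^*B$, this settles the case of equal signs.

It remains to bound $P_k^+\Gamma P_l^-$, and we may assume $(k,l)\ne(0,0)$. By \eqref{eq:eom},
$$(hf,\Gamma g)-(f,\Gamma hg)=(Af,R_-g)-(R_-f,Ag).$$
Inserting the adjoint of \eqref{eq:hf}, we obtain
\begin{align*}
P_k^+[h,\Gamma]P_l^-&=(AP_k^+)^*R_-P_l^-+(R_+^rP_k^+)^*BP_l^-\\
&\quad-(R_-^sP_k^+)^*AP_l^-+P_k^+XP_l^--P_k^+(\rho*w^r)P_l^-.
\end{align*}
The first four terms have total norm $\lesssim\eps(2^{-k}+2^{-l}+Z^{-1/4})$.

The last term is $O(\eps)$, because $\rho*w^r\lesssim\eps+\alpha|y|^{-1/4}$. For $l\ge1$ we improve this by subtracting a constant, which is allowed since $P_k^+P_l^-=0$. Let $v_0:=\int_{|z|>1}\rho w$. By scaling,
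$$
\int|z|^{-3/2}\big||y-z|^{-1}-|z|^{-1}\big|\td z=C|y|^{1/2}.
$$
So Proposition \ref{apriori} gives $|\rho*w^r(y)-v_0|\lesssim\alpha(|y|^{1/2}+|y|^{-1/4})$. By Lemma \ref{loc} below, \eqref{eq:smooth} and $\alpha=\gamma\eps^{3/2}$,
$$
\|(\rho*w^r-v_0)P_l^-\|\lesssim\alpha(2^l\eps)^{-1/2}\lesssim\eps2^{-l/2}.
$$
The spectra of $h$ on $\ran P_k^+$ and $\ran P_l^-$ are at distance at least $2^{\max\{k,l\}}\eps$. Hence \eqref{eq:duhamel} yields
$$
\|P_k^+\Gamma P_l^-\|\lesssim2^{-\max\{k,l\}}\big(2^{-\min\{k,l\}/2}+Z^{-1/4}\big),
$$
which implies \eqref{eq:block}.\qed

\section{The hydrogen operator near zero energy}\label{s:hydro}

\subsection{Localization and local regularity}

\begin{Lem}\label{loc}
For $0<\eta\le1$ we have $\|\jb y\one(h\le-\eta)\|\lesssim\eta^{-1}$.
\end{Lem}

\begin{proof}
Let $\tilde h:=T-\min\{V,\eta/2\}\ge-\eta/2$. Let $\zeta$ be smooth and bounded, with $|\nabla\zeta|+|\nabla^2\zeta|\lesssim1$ and $\zeta=0$ for $|y|\le2\gamma/\eta$. Then $\tilde h\zeta-\zeta h=[T,\zeta]$. By \eqref{eq:comm} and \eqref{eq:duhamel}, $\|\zeta\one(h\le-\eta)\|\lesssim\eta^{-1}$. Now let $\zeta\geq 0$ increase to a function that is at least $|y|-C/\eta$.
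\end{proof}

Let $\mathcal A_R:=\{R/4<|y|<4R\}$ and $\beta_R(y):=\exp(-\dist(y,\mathcal A_R)/4)$.

\begin{Lem}\label{reg}
Fix $s>0$ and $\xi_1\in C_c^\infty(\mathcal A_1)$. Let $R\ge s$, $\xi:=\xi_1(\cdot/R)$, $0<\eta\le1$ and $I\subset[-\eta,\eta]$. Put $m:=\|\beta_R\one_I(h)\|$ and $q:=(R^{-1}+\eta)^{1/2}$. If $u\in\ran\one_I(h)$ and $\|u\|\le1$, then $\xi u\in H^2$ and
$$
\|\xi u\|\lesssim m,\qquad\|\nabla(\xi u)\|\lesssim qm,\qquad\|(\Delta+2V)(\xi u)\|\lesssim(q/R+\eta)m.
$$
The constants depend on $s$ and $\xi_1$.
\end{Lem}

\begin{proof}
We have $\|\beta_Rh^ju\|\le\eta^jm$, and $Tu=Vu+hu$ as distributions. Let $\tilde\xi$ be a cutoff of the same type with $\tilde\xi_1=1$ near the support of $\xi_1$. The kernel of $T$ decays exponentially off the diagonal, and $V\in L^2+L^\infty$. Hence
$$
\|\xi T(1-\tilde\xi)u\|+\|\xi T(1-\tilde\xi)Vu\|\lesssim e^{-R/C}m.
$$
Together with \eqref{eq:comm} this gives $\|[T,\xi]u\|\lesssim m/R$, so $\|T\xi u\|\lesssim q^2m$. The gradient bound now follows from $-\Delta=T^2+2T$.

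The same identity gives
$$
-(\Delta+2V)(\xi u)=\xi\big(TVu+Vhu+h^2u+2hu\big)-2\nabla\xi\cdot\nabla u-(\Delta\xi)u.
$$
Since $RV\tilde\xi$ is again a cutoff of the allowed type, $\|T\tilde\xi Vu\|\le\|\nabla(\tilde\xi Vu)\|\lesssim qm/R$. The remaining terms are covered by the bounds already proved.
\end{proof}

\subsection{Complex dilations}

We use Mourre's differential inequality \cite{Mou} with a commutator that is positive but has no gap. For Schr\"odinger operators at zero energy this was done by Fournais and Skibsted \cite{FoSk} and by Richard \cite{Ri}; for dilations of $h$ see Herbst \cite{He}. The useful feature here is that a dilation changes $h$, up to a factor, only through the mass. This is a bounded perturbation, also when $\gamma=2/\pi$.

Let $S:=p^2/(1+p^2)$ and $\Lambda:=y\cdot\nabla+3/2$. For $t$ in the rectangle
$$\mathcal R:=\{|\re t|\le1,\ 0\le\im t\le\pi/8\}$$
and $\eta>0$ define
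$$
T_t:=\sqrt{p^2+e^{2t}}-e^t,\qquad h_t:=h+(T_t-T),\qquad G_t:=(e^{-t}h_t-i\eta)^{-1}.
$$
The operator $T_t-T$ is bounded and analytic in $t$. From $T_t=p^2/(\sqrt{p^2+e^{2t}}+e^t)$ we read off
$$
-\im(h_t-i\eta e^t)\gtrsim(\im t)S+\eta.
$$
So $G_t$ exists and is analytic near $\mathcal R$. Let $F_\eta(t):=(g,G_tg)$. For $u=G_tg$ and for $u=G_t^*g$ we obtain
\begin{equation}\label{eq:quad}
(\im t)\|S^{1/2}u\|^2+\eta\|u\|^2\lesssim|F_\eta(t)|\lesssim(\im t)^{-1}\|S^{-1/2}g\|^2.
\end{equation}
The second inequality follows from the first and $|F_\eta(t)|\le\|S^{1/2}u\|\|S^{-1/2}g\|$.

For real $t$ we have $G_t=e^{t\Lambda}(h-i\eta)^{-1}e^{-t\Lambda}$. Thus $F_\eta'(t)=-(\Lambda g,G_tg)-(G_t^*g,\Lambda g)$ for $g\in\dom\Lambda$, and by analyticity this holds on all of $\mathcal R$. By \eqref{eq:quad},
\begin{equation}\label{eq:diff}
|F_\eta'(t)|\lesssim(\im t)^{-1/2}|F_\eta(t)|^{1/2}\|S^{-1/2}\Lambda g\|.
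\end{equation}
We integrate from $i\theta$ to $0$ and use $\|Q_\eta g\|^2\le2\eta\im F_\eta(0)$. For $0<\theta\le\pi/8$ this gives
\begin{equation}\label{eq:mourre}
\|Q_\eta g\|\lesssim\eta^{1/2}\big(\theta^{-1/2}\|S^{-1/2}g\|+\theta^{1/2}\|S^{-1/2}\Lambda g\|\big).
\end{equation}
In particular, $\ker h=\{0\}$.

\subsection{Proof of Proposition \ref{dos}}

\emph{Step 1.} We claim that
\begin{equation}\label{eq:besov}
\|\jb y^{-1}Q_\eta\|\lesssim\mathcal M:=\sup_{R\ge1}R^{-3/4}\|\one_{\{|y|\le R\}}Q_\eta\|\lesssim\eta^{1/2}.
\end{equation}
The first inequality follows by summing over dyadic annuli. For the second, let $u\in\ran Q_\eta$ with $\|u\|\le1$. By \eqref{eq:heat},
\begin{equation}\label{eq:smallx}
|u(x)|=|(e^{-h}\delta_x,e^hu)|\lesssim\omega(x)\mathcal M\qquad\text{for }|x|\le1.
\end{equation}
So $\int_{|y|<s}|u|^2\le Cs\mathcal M^2$ for $s\leq 1$. We fix $s$ such that $Cs\le1/2$.

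Let $s\le R\le1/\eta$, and let $g:=\xi^2u$ with $\xi_1$ real and equal to one on $\{1\le|y|\le2\}$. Lemma \ref{reg} applies with $m\lesssim R^{3/4}\mathcal M$. It gives $\|\nabla^jg\|\lesssim R^{-j/2}m$ for $j=0,1,2$. The Fourier multipliers $S^{-1/2}T$ and $S^{-1/2}[\Lambda,T]$ are bounded in modulus by $|p|$. Hence
$$
\|S^{-1/2}Tg\|\lesssim R^{-1/2}m,\qquad\|S^{-1/2}\Lambda Tg\|\le\|\nabla\Lambda g\|+\|\nabla g\|\lesssim m.
$$
We apply \eqref{eq:mourre} to $Tg$ with $\theta=\min\{R^{-1/2},\pi/8\}$ and find
$$
R^{-1}\|\xi u\|^2\lesssim(Vg,u)=(Tg,u)-(g,hu)\lesssim(\eta^{1/2}R^{-1/4}+\eta)m\lesssim\eta^{1/2}R^{1/2}\mathcal M.
$$
For $R>1/\eta$ we simply use $\|u\|^2\le\eta R^{3/2}$. Summing over dyadic annuli gives $\mathcal M^2\le\mathcal M^2/2+C(\eta^{1/2}\mathcal M+\eta)$. Since $\mathcal M\le1$, this proves \eqref{eq:besov}. By \eqref{eq:smallx}, the proposition follows for $|x|\le1$.

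\emph{Step 2.} Let $R=|x|\ge1$ and $g:=\xi u$ with $\xi(x)=1$. We use the Morawetz multiplier \cite{Mor} centered at $x$,
$$
\mathcal L:=e\cdot\nabla+|y-x|^{-1},\qquad e:=\frac{y-x}{|y-x|}.
$$
Integration by parts gives
$$
\re(-\Delta g-2Vg,\mathcal Lg)=2\pi|g(x)|^2+\int\frac{|\nabla g|^2-|e\cdot\nabla g|^2}{|y-x|}\td y+\int(e\cdot\nabla V)|g|^2\td y.
$$
By Hardy's inequality, $\|\mathcal Lg\|\le3\|\nabla g\|$. In the notation of Lemma \ref{reg} we conclude that, for any interval $I\subset[-\eta,\eta]$,
\begin{equation}\label{eq:point}
\mu_x(I)\lesssim\big((q/R+\eta)q+R^{-2}\big)m^2\lesssim(R^{-2}+\eta q)m^2.
\end{equation}
By \eqref{eq:besov}, $m^2\lesssim\min\{1,\eta R^{3/2}\}$. Hence $\mu_x([-\eta,\eta])\lesssim\eta q$, as claimed.\qed

\subsection{Proof of Theorem \ref{hydro}}

Let $r:=|x|$, and define the unitary operator $(J_xf)(y):=r^{3/4}f(x+\sqrt r\,y)$.

\begin{Lem}\label{blowup}
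For $r,M\ge1$ we have $\mu_x((-\infty,-M/r))\lesssim M^{-1/2}r^{-3/2}$. Let $\phi$ be bounded, with finitely many discontinuities and with support bounded above. Then, as $r\to\infty$,
$$
r^{3/4}J_x\,\phi(rh)\delta_x\to\phi(p^2/2-\gamma)\delta_0\qquad\text{in }L^2(\R^3).
$$
\end{Lem}

\begin{proof}
Let $I=[-\eta,-\eta/2]$ with $1/r\le\eta\le1$. Since $\beta_r\lesssim\jb y/r$, Lemma \ref{loc} gives $m\lesssim(\eta r)^{-1}$. By \eqref{eq:point}, $\mu_x(I)\lesssim r^{-3/2}(\eta r)^{-1/2}$. Dyadic summation proves the first claim.

We may therefore assume that $\phi$ is supported in $[-M,M]$, and we let constants depend on $M$. For normalized $u\in\ran Q_{M/r}$, Lemma \ref{reg} gives $\|\Delta(\xi u)\|\lesssim1/r$. By the Sobolev and Morrey inequalities, $|u(y)-u(x)|\lesssim|y-x|^{1/2}/r$ for $|y-x|\le r/2$. Let $g_{x,b}$ be the uniform probability density on the ball with center $x$ and radius $b$. We have shown that
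$$
\|Q_{M/r}(\delta_x-g_{x,b\sqrt r})\|\lesssim b^{1/2}r^{-3/4}\qquad\text{for }b\le1\text{ and large }r.
$$
Also $r^{3/4}J_xg_{x,b\sqrt r}=g_{0,b}$.

The operators $J_x\,rh\,J_x^*$ converge to $p^2/2-\gamma$ on the core $C_c^\infty$, hence in the strong resolvent sense. The limit has no eigenvalues, so $J_x\phi(rh)J_x^*\to\phi(p^2/2-\gamma)$ strongly. Apply this to $g_{0,b}$ and then let $b\to0$.
\end{proof}

With $\phi=\one_{(-\infty,0)}$ we obtain
$$r^{3/2}\rho^H(x)\to(2\pi)^{-3}|\{p^2<2\gamma\}|=\frac{\sqrt2}{3\pi^2}\gamma^{3/2}.$$
On bounded sets, $\rho^H(x)\le\|e^{-h}\delta_x\|^2\lesssim\omega(x)^2$, as in \cite{FM}. For the lower bound, $\rho^H$ dominates the square of the ground state of $h$. Away from the origin this function is continuous and strictly positive, and it is $\gtrsim|x|^{-\sigma}$ for $|x|\le1$ by \cite[Theorem 1.3]{JKS}.\qed

\subsection{The density of states at zero energy}

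The following two lemmas are needed only for Theorem \ref{second}.

\begin{Lem}\label{nu}
For $x\ne0$ the measures $\eta^{-1}\mu_x(\eta\,\cdot)$ converge vaguely, as $\eta\downarrow0$, to a multiple $\nu^H(x)$ of Lebesgue measure. The function $\nu^H$ does not vanish almost everywhere.
\end{Lem}

\begin{proof}
\emph{Step 1.} Fix a Schwartz function $g$ and $t\in\mathcal R$ with $\im t>0$. In this step constants depend on both, and $\eta\le 1$. Let $u:=G_tg$ and $u_<:=\one(|p|\le1)u$. By \eqref{eq:quad},
$$\|\nabla u_<\|+\|u-u_<\|+\eta^{1/2}\|u\|\lesssim1.$$
Pairing $(h_t-i\eta e^t)u=e^tg$ with $u_<$ gives $(Vu_<,u)=O(1)$. Hardy's inequality gives $(Vu_<,u-u_<)=O(1)$; a similar splitting is used in \cite{FMS1}. Thus $(u_<,Vu_<)\lesssim1$, and so $\|\jb y^{-1/2}u\|\lesssim1$.

Conjugating with $e^{isy_j}$ and differentiating in $s$ yields
\begin{equation}\label{eq:ycomm}
y_jG_tg=G_ty_jg+e^{-t}G_t[T_t,y_j]G_tg.
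\end{equation}
Here $[T_t,y_j]$ is a Fourier multiplier of modulus $\lesssim S^{1/2}$, and $\|G_tS^{1/2}\|\lesssim\eta^{-1/2}$ by \eqref{eq:quad}. Therefore
$$
\|u\|^3\le\|\jb y^{-1/2}u\|^2\,\|\jb yu\|\lesssim\eta^{-1/2}(1+\|u\|),
$$
that is, $\|u\|^2\lesssim\eta^{-1/2}$. The same holds for $G_t^*g$. Hence $|\partial_\eta F_\eta(t)|=|(G_t^*g,G_tg)|\lesssim\eta^{-1/2}$, and $F_\eta(t)$ converges as $\eta\downarrow0$. By \eqref{eq:quad} and \eqref{eq:diff}, the $F_\eta$ are bounded and equicontinuous on $\mathcal R$. So they converge uniformly to a continuous function $F$, analytic in the interior.

\emph{Step 2.} The Herglotz functions $z\mapsto(g,(h-\eta z)^{-1}g)$ converge to the constant $F(0)$ on the positive imaginary axis, hence on the upper half-plane. Their representing measures are $\eta^{-1}\|\one_{\eta I}(h)g\|^2$, as functions of $I$. These therefore converge vaguely to $\pi^{-1}\im F(0)$ times Lebesgue measure. By \eqref{eq:besov} and density, vague convergence to a multiple of Lebesgue measure holds whenever $\jb yg\in L^2$. The choice $g=e^{-h}\delta_x$ proves the first claim.

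\emph{Step 3.} Suppose that $\nu^H=0$ almost everywhere. For Schwartz $g$, Proposition \ref{dos} and dominated convergence give
$$
\|Q_\eta g\|\le\int|g(x)|\,\mu_x([-\eta,\eta])^{1/2}\td x=o(\eta^{1/2}).
$$
So $F(0)$ is real. Replacing $g$ by its dilates, we see that $F$ is real on $[-1,1]$. By reflection, $F$ extends analytically across this interval, and $|F(t)|\lesssim|\im t|^{-1}\|S^{-1/2}g\|^2$ on both sides. The maximum principle for $(t^2-1/16)F(t)$ on $\{|t|\le1/4\}$ gives $|F(0)|\lesssim\|S^{-1/2}g\|^2$, with a constant independent of $g$. By polarization,
$$
\lim_{\eta\downarrow0}|(g',(h-i\eta)^{-1}g)|\lesssim\|S^{-1/2}g'\|\,\|S^{-1/2}g\|.
$$
Take $g=hf$ and $g'=Sf$ with $f\in C_c^\infty(\R^3\setminus\{0\})$. Since $\ker h=\{0\}$, we obtain
\begin{equation}\label{eq:false}
\|S^{1/2}f\|\lesssim\|S^{-1/2}hf\|.
\end{equation}
This fails for wave packets. Let $r=|x|\to\infty$, $\ell:=r^{3/4}$ and $T(p_0)=\gamma/r$, and put $f(y):=e^{ip_0\cdot y}f_1((y-x)/\ell)$ with $0\ne f_1\in C_c^\infty$. Then $hf=(T-T(p_0))f+(V(x)-V)f$, so for every $n$
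$$
|\widehat{hf}(p)|\le C_n\,r^{-5/4}\ell^3\jb{\ell(p-p_0)}^{-n}.
$$
Since $\ell|p_0|$ is of order $r^{1/4}$, the right side of \eqref{eq:false} is $O(r^{-3/4}\|f\|)$. The left side is of order $r^{-1/2}\|f\|$, a contradiction.
\end{proof}

\begin{Lem}\label{slow}
For fixed $x\ne0$ and $\phi\in C_c^\infty(\R)$ we have $\||y|\,\phi(h/\eta)\delta_x\|=O(\eta^{-1/4})$ as $\eta\downarrow0$.
\end{Lem}

\begin{proof}
Let $u\in\ran Q_\eta$ be normalized and $u_1:=(T+1)^{-1}u$. By Hardy's inequality, $\|\jb yVu_1\|\lesssim1$. With \eqref{eq:besov} this gives
$$
\tfrac12\|S^{1/2}u\|^2\le(Tu_1,u)=(u_1,hu)+(Vu_1,u)\lesssim\eta^{1/2}.
$$
Thus $\|S^{1/2}Q_\eta\|\lesssim\eta^{1/4}$. For $g:=e^{-h}\delta_x$ we also have $\|Q_\eta g\|=O(\eta^{1/2})$. Decomposing dyadically in $|h|$, we get
$$\|S^{1/2}(h/\eta-z)^{-1}g\|=O(\eta^{3/4}|\im z|^{-1})$$
for $z$ in a bounded set. Commuting as in \eqref{eq:ycomm} gives $\|y_j(h/\eta-z)^{-1}g\|=O(\eta^{-1/4}|\im z|^{-2})$. Now apply the Helffer--Sj\"ostrand formula to $\lambda\mapsto e^{\eta\lambda}\phi(\lambda)$.
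\end{proof}

\section{The effect of screening}\label{s:screen}

\subsection{Concentration of the electronic potential}

For $a\in\R^3$ let
$$\kappa(a):=\gamma^2(\varrho*|\cdot|^{-1})(a).$$

\begin{Lem}\label{conc}
We have $\lambda_Z=o(\eps)$. For fixed $a$, with $o(1)$ independent of $y$,
$$
\big(\E\,(\Wf(y)-\kappa(a)\eps)^2\big)^{1/2}\lesssim\eps\big(o(1)+\min\{1,|\gamma\eps y-a|\}^{1/6}\big).
$$
\end{Lem}

\begin{proof}
\emph{Step 1.} Let $D[f]:=\frac12\iint f(y)f(z)|y-z|^{-1}\td y\td z$. The rescaled Thomas--Fermi density is $\bar\rho(y):=Z(\gamma\eps)^3\varrho(\gamma\eps y)\lesssim|y|^{-3/2}$. We need the leading order of the energy in the form
\begin{equation}\label{eq:leading}
E\le-\Tr(h+\bar\rho*w)_--\alpha D[\bar\rho]+o(Z^{1/3}),
\end{equation}
where $\Tr(\cdot)_-$ is the sum of the moduli of the negative eigenvalues. Indeed, by \cite[Theorem 4]{SSS} and \eqref{eq:tf}, the first two terms on the right equal $c^{-2}$ times the Thomas--Fermi energy, up to $O(1)$; this includes $\gamma=2/\pi$. The corresponding upper bound on $E$ follows from \cite{LS}, since $T\le p^2/2$.

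As in \cite{FeSe,MS1}, we keep the positive term in Onsager's inequality. Let $\varsigma$ be the sum of the uniform probability measures on the unit spheres around $x_1,\dots,x_n$, where $n\in\{Z,Z+1\}$. By Newton's theorem,
$$
\sum_{i<j}|x_i-x_j|^{-1}\ge D[\varsigma]-\frac n2\ge D[\varsigma-\bar\rho]+\sum_j(\bar\rho*|\cdot|^{-1})(x_j)-D[\bar\rho]-Cn.
$$
With \eqref{eq:leading} this gives $\alpha D[\varsigma-\bar\rho]\le H_n-E+o(Z^{1/3})$. For $\phi\in C_c^\infty$,
$$
\Big|\int\phi(\gamma\eps y)\td(\varsigma-\bar\rho)\Big|^2\le C_\phi\,\eps^{-1}D[\varsigma-\bar\rho].
$$
Therefore, for normalized $\Phi\in\bigwedge^nL^2$ with $H_n[\Phi]\le E+1$,
\begin{equation}\label{eq:lln}
\int\Big|\frac1Z\sum_j\phi(\gamma\eps x_j)-\int\phi\varrho\,\Big|^2|\Phi|^2\to0.
\end{equation}
By uniform approximation this holds for all continuous $\phi$ vanishing at infinity.

\emph{Step 2.} Choose a normalized $\Phi$ with $\|K_+\Phi\|\le\eps^2$. Let $F:=\theta(\gamma\eps x_1)$ with a real $0\ne\theta\in C_c^\infty(\{|y|>b\})$. By \eqref{eq:drop} and \eqref{eq:ims},
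$$
(\lambda_Z-\gamma^2\eps/b)\|F\Phi\|^2\le(H_{N+1}-E_{N+1})[F\Phi]\le C_\theta\,\eps^2.
$$
By \eqref{eq:lln}, $\|F\Phi\|^2\to\int\theta^2\varrho>0$. Since $b$ is arbitrary, $\lambda_Z=o(\eps)$.

\emph{Step 3.} Let $\phi_b:=(|\cdot-a|+b)^{-1}$, $Y_b:=\gamma^2\eps Z^{-1}\sum_j\phi_b(\gamma\eps x_j)$ and $y':=\gamma\eps y$. We use Proposition \ref{apriori}, treating the unit balls around $0$ and $y$ separately. This gives
\begin{align*}
\E\,|\Wf(y)-Y_b|&\lesssim\alpha(1+\eps/b)+\eps\int|z|^{-3/2}\big||y'-z|^{-1}-\phi_b(z)\big|\td z\\
&\lesssim\alpha(1+\eps/b)+\eps(|y'-a|+b)^{1/2}.
\end{align*}
Apply \eqref{eq:lln} to $\phi_b$ and then let $b\to0$. We obtain
$$\E\,|\Wf(y)-\kappa(a)\eps|\lesssim\eps(o(1)+|y'-a|^{1/2}).$$
Interpolation with the fourth moment \eqref{eq:far} completes the proof.
\end{proof}

The next lemma says that the Fermi level of $h$, as seen from the point $x$, lies at $-\kappa(a)\eps$.

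\begin{Lem}\label{fermi}
Suppose that either
\begin{enumerate}
\item[(i)] $x\ne0$ is fixed, $a=0$ and $n_Z:=\eps$, or
\item[(ii)] $\gamma\eps x\to a\ne0$ and $n_Z:=\eps^{3/2}$.
\end{enumerate}
Then, for fixed $M>\kappa(a)$,
$$
\|A\one(|h|<M\eps)\delta_x\|^2=\mu_x\big((-M\eps,-\kappa(a)\eps)\big)+o(n_Z).
$$
\end{Lem}

\begin{proof}
In both cases $n_Z^{-1}\mu_x(\eps\,\cdot)$ converges vaguely to a measure without atoms, by Lemmas \ref{nu} and \ref{blowup}. Moreover, for $\phi\in C_c^\infty(\R)$ and $f_\phi:=\phi(h/\eps)\delta_x$,
$$
\big\|\min\{1,|\gamma\eps y-a|\}^{1/6}f_\phi\big\|=o(n_Z^{1/2}).
$$
In case (i) this follows from $\|\eps yf_\phi\|=O(\eps^{3/4})$, which is Lemma \ref{slow}. In case (ii), Lemma~\ref{blowup} shows that $f_\phi$ concentrates where $|y-x|=O(\eps^{-1/2})$. With $v:=\kappa(a)\eps$, Lemmas \ref{Rbound} and \ref{conc} now give
$$
\|(R_--vA)f_\phi\|+\|(R_+^r-vB)f_\phi\|=o(\eps n_Z^{1/2}).
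$$

Let $\phi$ be supported in $(-\kappa(a),\infty)$, and put $\phi_s(\lambda):=e^{-s(\lambda+\kappa(a))}\phi(\lambda)$. By \eqref{eq:A},
$$
\|Af_\phi\|\le\eps^{-1}\int_0^\infty\|(R_--vA)f_{\phi_s}\|\td s=o(n_Z^{1/2}).
$$
Here we used dominated convergence; the integrand is $O(\eps n_Z^{1/2}e^{-s/C})$ with $C$ depending on $\phi$. In the same way, \eqref{eq:B} and $\lambda_Z=o(\eps)$ give $\|Bf_\phi\|=o(n_Z^{1/2})$ if $\phi$ is supported in $(-\infty,-\kappa(a))$.

Since the limit measure has no atoms, these two statements extend to the indicator functions of $[-\kappa(a),M)$ and $(-M,-\kappa(a))$, respectively. The lemma follows from $A^*A+B^*B=1$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

The statements about $\nu^H$ are contained in Lemma \ref{nu}. Fix $x\ne0$, and let $v:=\kappa(0)\eps$ and $f:=\one(h\le1)\delta_x$. We first show that
\begin{equation}\label{eq:uvsmall}
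\|\Psi(x)-Af\|=o(\eps).
\end{equation}
By Lemmas \ref{Rbound} and \ref{conc}, $\|(R_--vA)g\|\lesssim\eps\|g\|_\omega$, and the left side is $o(\eps)$ for each fixed $g$. Fix $0<t\le1$. By \eqref{eq:duhamel}, \eqref{eq:A} and dominated convergence,
$$
\|e^{-tK_-}Ae^{-t(h+v)}f-Af\|=o(\eps),\qquad\|A\one(h>1)e^{-th}\delta_x\|=o(\eps).
$$
Since $e^{-tv}=1+O(t\eps)$, \eqref{eq:shorttime} gives $\limsup\eps^{-1}\|\Psi(x)-Af\|\lesssim t^{1/2}\omega(x)$. Letting $t\to0$ proves \eqref{eq:uvsmall}. Consequently,
$$
\rho(x)-\rho^H(x)=(f,(\Gamma-P)f)+o(\eps).
$$
Let $f_n:=\one(|h|<2^n\eps)\delta_x$ with $2^n>\kappa(0)$. Summing \eqref{eq:block} over $\max\{k,l\}\ge n$ gives
$$
|(f,(\Gamma-P)f)-(f_n,(\Gamma-P)f_n)|\le C_x\,\eps\,(n2^{-n/2}+o(1)).
$$
By Lemmas \ref{fermi} and \ref{nu},
$$
(f_n,(\Gamma-P)f_n)=-\mu_x([-v,0))+o(\eps)=-\kappa(0)\nu^H(x)\eps+o(\eps).
$$
Let first $Z\to\infty$ and then $n\to\infty$.\qed

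\subsection{Proof of Theorem \ref{tfpoint}}

Put $x:=cx_Z$. Passing to a subsequence, we may assume that $\gamma\eps x=Z^{1/3}x_Z\to a$. If $a=0$, the claim follows from Theorems \ref{main} and \ref{hydro} and \eqref{eq:tf}.

Let $a\ne0$, and let constants depend on $a$. For large fixed $M$, Proposition \ref{uv} and Lemma \ref{blowup} give
$$
\|\Psi(x)-A\one(|h|<M\eps)\delta_x\|\lesssim M^{-1/4}\eps^{3/4}.
$$
We apply Lemmas \ref{fermi} and \ref{blowup} and then let $M\to\infty$. By \eqref{eq:tf},
$$
\rho(x)=\frac{\big(2V(x)-2\kappa(a)\eps\big)^{3/2}}{6\pi^2}+o(\eps^{3/2})=\gamma^3\eps^{3/2}\big(\varrho(a)+o(1)\big).
$$
Since $c^3\gamma^3\eps^{3/2}=Z^2$ and $\varrho(a)>0$, this is the assertion.\qed

\appendix
\section{Auxiliary estimates}\label{app}

\subsection*{The heat kernel}
By Kato's inequality, $h\ge-1$. By Hardy's inequality, $H^1\subset\dom h$. The form domain of $h$ embeds into $H^{1/4}$, also for $\gamma=2/\pi$ \cite[Theorem 11]{SSS}. The kernel of $e^{-th}$ is positive and continuous for $x,y\ne0$, and for $0<t\le1$
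\begin{equation}\label{eq:heat}
e^{-th}(x,y)\lesssim\Big(1+\frac t{|x|}\Big)^\sigma\Big(1+\frac t{|y|}\Big)^\sigma\frac t{(t+|x-y|)^4}\,.
\end{equation}
For $|p|-V$ this is due to Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP}. For $h$ see \cite{JKS} and \cite[Section 2.2]{FM}, where it is used to bound $\rho^H$.

We put $\|f\|_\omega:=\|f\|+\|f/\omega\|_\infty$. For $0\le\beta\le3/2$, \eqref{eq:heat} and scaling give $e^{-th}|\cdot|^{-\beta}(x)\lesssim|x|^{-\sigma}(t+|x|)^{\sigma-\beta}$. Hence, for $0<t\le1$,
\begin{equation}\label{eq:smooth}
e^{-th}1\lesssim\omega,\qquad e^{-th}|\cdot|^{-\sigma-1/2}\lesssim t^{-1/2}\omega,\qquad\|e^{-th}g\|_\omega\le C_t\|g\|,
\end{equation}
the last bound by the Schwarz inequality. In particular, $\|f\|_\omega\lesssim\|f\|$ on $\ran\one(h\le1)$.

\subsection*{Localization}
Quadratic forms are denoted by square brackets. By \cite{LY},
$$
T[u]=\frac12\iint j(z)|u(y+z)-u(y)|^2\td y\td z,\qquad j(z)=\frac{K_2(|z|)}{2\pi^2|z|^2}\lesssim\frac{e^{-|z|/2}}{|z|^4},
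$$
where $K_2$ is the modified Bessel function. For a real bounded Lipschitz function $F$ on $\R^{3n}$ let
$$
\cI(F):=\frac12\sum_{i=1}^n\int j(z)\big(F(\dots,x_i+z,\dots)-F(\dots,x_i,\dots)\big)^2\td z.
$$
Expanding the squares and using the Schwarz inequality gives
\begin{equation}\label{eq:ims}
H_n[F\Phi]\le\re H_n[F^2\Phi,\Phi]+\int\cI(F)|\Phi|^2.
\end{equation}
Here $H_n$ is the closed form on all of $L^2(\R^{3n})$, which is reduced by the antisymmetric subspace. The inequality is first obtained on $C_c^\infty$. Adding it for $F$ and $(1+\|F\|_\infty^2-F^2)^{1/2}$ shows that $F$ acts boundedly in the form norm, so it extends to the form domain.

For smooth bounded $\zeta$,
\begin{equation}\label{eq:comm}
\|[T,\zeta]\|\lesssim\|\nabla\zeta\|_\infty+\|\nabla^2\zeta\|_\infty.
\end{equation}
To see this, insert Taylor's formula into the kernel $j(z)(\zeta(y)-\zeta(y+z))$. The linear term gives the bounded operator $-i\nabla\zeta\cdot p\,(p^2+1)^{-1/2}$, and the remainder is controlled by $|z|^2j\in L^1$.

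\subsection*{Duhamel's formula}
Let $L_1\ge0$ and $L_2$ be self-adjoint and bounded below, and let $X$ be bounded. Suppose that $L_1X+XL_2=Y$ holds on the vectors $e^{-sL_2}f$ when tested against $\dom L_1$. Differentiating in $s$ gives
\begin{equation}\label{eq:duhamel}
Xf-e^{-tL_1}Xe^{-tL_2}f=\int_0^te^{-sL_1}Ye^{-sL_2}f\td s.
\end{equation}
If $L_2\ge b>0$, we may let $t\to\infty$ and obtain $\|X\|\le\|Y\|/b$. This is the estimate behind the $\sin\Theta$ theorem of Davis and Kahan \cite{DK}.

\subsection*{Existence of ground states}
We recall the usual argument (compare \cite{LSV}) to make clear that it includes $\gamma=2/\pi$. Moving one electron to infinity shows that $E_n\le E_{n-1}\le E_0:=0$.

For fixed $n$, localize every variable with a partition $\theta_0^2+\theta_1^2=1$ on the scale $R$, where $\theta_0=1$ for $|y|\le R$ and $\theta_0=0$ for $|y|\ge2R$. The error in \eqref{eq:ims} is $O(R^{-2})$. By \eqref{eq:drop}, each piece containing a factor $\theta_1$ has energy at least $E_{n-1}-\gamma/R$. Multiplication by $\theta_0^{\otimes n}$ is compact from the form domain to $L^2$. Hence the essential spectrum of $H_n$ lies in $[E_{n-1},\infty)$.

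Suppose that $n\le Z$ and that $H_{n-1}$ has a ground state $\Phi$. Let $f$ be radial, normalized, smooth on the scale $R$ and supported in $\{3R\le|y|\le4R\}$. By \eqref{eq:ims} and Newton's theorem, the normalized state $a^*(f)\theta_0^{\otimes(n-1)}\Phi$ has energy at most
$$
E_{n-1}-\alpha(Z-n+1)/(4R)+O(R^{-2}).
$$
This is less than $E_{n-1}$ for large $R$. By induction, $H_Z$ has a ground state.

\end{document}
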